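# A short proof of the convergence of the extremal process of branching Brownian motion in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Kim, Lubetzky, Mallein and Zeitouni proved that the particles of a $d$-dimensional branching Brownian motion farthest from the origin converge to a decorated Cox process. We give a short proof that quotes no earlier result on the multidimensional process. We cut the time interval $[0,t]$ at $t^{1/5}$ and $t-t^{1/5}$, which makes all logarithmic shifts negligible. Between these times, a first moment bound, the Feynman–Kac formula and the reflection principle give matching bounds. The convergence in law of the maximal norm comes out of the same argument.

## 1. Introduction

Fix $d\ge1$ and $x_0\in\mathbb R^d$. Consider a binary branching Brownian motion (BBM) in $\mathbb R^d$ with branching rate $1$, started from $x_0$. Let $N_t$ be the set of particles alive at time $t$, let $X^u$ be the ancestral path of $u\in N_t$, and let $(\mathcal F_t)$ be the natural filtration. Let $\sigma$ be the surface measure on the unit sphere $\mathbb S$, with $\sigma=\delta_1+\delta_{-1}$ if $d=1$. Put
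$$
\alpha=\frac{d-1}2,\qquad m_t=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t,\qquad
\mathcal E_t=\sum_{u\in N_t}\delta_{(X^u_t/|X^u_t|,\ |X^u_t|-m_t)} .
$$
For $\theta\in\mathbb S$, the *lag* of a particle in direction $\theta$ is $Z^u_t=\sqrt2\,t-\theta\cdot X^u_t$. The additive and derivative martingales are
$$
W_t(\theta)=\sum_{u\in N_t}e^{-\sqrt2Z^u_t},\qquad D_t(\theta)=\sum_{u\in N_t}Z^u_te^{-\sqrt2Z^u_t}.
$$
Set $D_\infty(\theta)=\max(0,\liminf_{t\to\infty} D_t(\theta))$.

### 1.1 The one-dimensional input

The limit of $\mathcal E_t$ is described through one-dimensional objects, about which we quote two facts. Each projection $\theta\cdot X$ is a one-dimensional BBM.

**Fact A** (Lalley and Sellke [10]). For each fixed $\theta$, almost surely $W_t(\theta)\to0$ and $D_t(\theta)\to D_\infty(\theta)\in(0,\infty)$.

Let $(\xi^u_r)$ be a one-dimensional BBM started from $0$, with maximum $M_r$. For $f\ge0$ define
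$$
w^f_r(z)=e^{\sqrt2z}\,\mathbb E\Big[1-e^{-\sum_uf(\xi^u_r-\sqrt2r-z)}\Big],\qquad I_r(f)=\int_0^\infty z\,w_r^f(z)\,dz .
$$

**Fact B** (Arguin, Bovier and Kistler [2]). The limit
$$
\gamma=\lim_{r\to\infty}\int_0^\infty ze^{\sqrt2z}\,\mathbb P(M_r>\sqrt2r+z)\,dz
$$
exists in $(0,\infty)$. Conditionally on $M_r\ge\sqrt2r$, the process $\sum_u\delta_{\xi^u_r-M_r}$ converges in law to a point process $\mathcal D$ on $(-\infty,0]$, the *decoration*. For nonnegative $f\in C_c(\mathbb R)$,
$$
\lim_{r\to\infty}I_r(f)=I(f):=\gamma\int_{\mathbb R}\mathbb E\big[1-e^{-\langle\mathcal D,f(y+\cdot)\rangle}\big]\sqrt2e^{-\sqrt2y}\,dy<\infty. \tag{1}
$$

Formula (1) equates the two descriptions in [2] of the limiting one-dimensional Laplace functional, which has the form $\mathbb E\exp(-\sqrt{2/\pi}\,cD_\infty)$. Proposition 3.2 there gives $c=\lim I_r(f)$, and the main theorem gives $c=I(f)$. The one-dimensional extremal process was obtained independently in [1].

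### 1.2 The theorem

Let $\kappa=\sqrt{2/\pi}\;\pi^{-\alpha}$. Given the BBM, let $(\theta_i,y_i)$ be the atoms of a Poisson process on $\mathbb S\times\mathbb R$ with intensity
$$
\kappa\gamma\,D_\infty(\theta)\,\sigma(d\theta)\otimes\sqrt2e^{-\sqrt2y}\,dy .
$$
Let $\mathcal D^{(i)}$ be independent copies of $\mathcal D$, independent of everything else, and set
$$
\mathcal E_\infty=\sum_i\sum_{z\in\mathcal D^{(i)}}\delta_{(\theta_i,\,y_i+z)} .
$$

**Theorem.** Almost surely $D_\infty\in L^1(\sigma)$, and
$$
(\mathcal E_t,D_t)\longrightarrow(\mathcal E_\infty,D_\infty)\quad\text{in law as }t\to\infty .
$$
The first coordinate converges for the vague topology on $\mathbb S\times(-\infty,\infty]$, and hence also on $\mathbb S\times\mathbb R$. The second converges in $L^1(\sigma)$. In particular, for $y\in\mathbb R$,
$$
\mathbb P\Big(\max_{u\in N_t}|X^u_t|\le m_t+y\Big)\longrightarrow\mathbb E\exp\Big(-\kappa\gamma\,e^{-\sqrt2y}\int D_\infty\,d\sigma\Big). \tag{2}
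$$

This is Theorem 1.1 of Berestycki, Kim, Lubetzky, Mallein and Zeitouni [3], with slightly stronger topologies.

**The constant.** The arXiv version of [3] prints $\pi^{-\alpha/2}$ in place of $\kappa$. The difference comes from two normalisation slips there.

- The factor $\sqrt{2/\pi}$ is needed already for $d=1$, where the Lalley–Sellke constant is $\sqrt{2/\pi}\,\gamma$, as recalled in [3, §2.5].
- The Laplace constant $(\pi\sqrt2)^\alpha$ in (5) below appears in [3, Lemma 3.1] as $(2\pi)^{\alpha/2}$. For $d=3$ our value can be checked from the identity $\int e^{\sqrt2\theta\cdot x}\sigma(d\theta)=4\pi\sinh(\sqrt2|x|)/(\sqrt2|x|)$.

With these corrections the constants agree.

### 1.3 Previous work and what is new

Mallein [11] proved tightness of $\max_u|X^u_t|-m_t$. Stasiński, Berestycki and Mallein [13] proved that the measures $D_t\,d\sigma$ converge almost surely to $D_\infty\,d\sigma$, and conjectured the theorem. Kim, Lubetzky and Zeitouni [8] proved convergence in law of the maximum by a modified second moment method for branching Bessel processes.

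The proof in [3] builds on all three papers. In particular it imports the path localisation, the curved barrier estimates and the second moment bounds of the 54-page paper [8]. I know of no other proof. The later papers [6, 9] use results of [3] as input.

What is new here is the proof. It uses only Facts A and B, which [3] also uses, and textbook tools. It needs no Bessel processes, no ballot estimates for curved barriers, no count of pairs of extremal particles, and no prior tightness of the maximum. The main argument is in Sections 3 and 4. Section 5 proves directly what is needed about $D_t$, so that [13] is not assumed either.

The idea is the following. In [3, 8] the time interval is cut at bounded distances from its two ends, so barriers have to be controlled very precisely. We cut at distance $s=t^{1/5}$ from both ends. At these two times the relevant particles have lag of order $\sqrt s$, much larger than any power of $\log t$. We can therefore misplace a barrier by $(\log t)^2$ at no cost. This margin absorbs the curvature of the sphere, the logarithmic term in $m_t$ and the nonlinear term of the F-KPP equation. What remains is a one-dimensional Brownian motion killed at a constant level.

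Several ingredients are borrowed. Conditioning on the early history is due to Lalley and Sellke [10], and the use of the Feynman–Kac formula to Bramson [5]. Trapping an F-KPP solution between two linear Dirichlet problems is the method of [7, 12] in dimension one. Approximating the last stretch by a one-dimensional BBM comes from [3, 8]. Multidimensional F-KPP solutions are used in [6] for a different question about BBM.

## 2. Preliminaries

A *test function* is a nonnegative continuous function with compact support in $(-\infty,\infty]$, or in $\mathbb S\times(-\infty,\infty]$. Fix a test function $\phi$ on the latter space and write $\phi_\theta=\phi(\theta,\cdot)$. It is uniformly continuous on $\mathbb S\times\mathbb R$ and vanishes on $\mathbb S\times(-\infty,-A]$ for some $A$. Fix also a test function $\chi$ equal to $1$ on $[-A-1,\infty]$. Constants $c,C>0$ may depend on $d,x_0,\phi,\chi$.

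### 2.1 The functionals $I_r$

**Lemma 1.**

(a) If $f\ge0$ vanishes on $(-\infty,-A']$, then for $r\ge1$
$$
\sup_z w^f_r(z)\le C_{A'}\,r^{-1/2},\qquad\int_{\mathbb R}z^2w^f_r(z)\,dz\le C_{A'}\,r .
$$

(b) As $r\to\infty$, we have $I_r(\phi_\theta)\to I(\phi_\theta)$ uniformly in $\theta$, and the limit is bounded. Moreover $I_r(\varepsilon_r\chi)\to0$ for any positive $\varepsilon_r\to0$.

*Proof.* (a) Let $\beta$ be a centred Gaussian variable of variance $r$. A union bound and a Gaussian shift give
$$
w^f_r(z)\le e^{\sqrt2z+r}\,\mathbb P(\beta\ge\sqrt2r+z-A')=\mathbb E\big[e^{\sqrt2(z-\beta)};\,z-\beta\le A'\big].
$$
The right side is the convolution of the density of $\beta$ with $e^{\sqrt2y}1_{\{y\le A'\}}$. Both bounds follow.

(b) The inequality $|e^{-p}-e^{-p'}|\le1-e^{-|p-p'|}$ for $p,p'\ge0$ gives
$$
|I_r(f)-I_r(f')|\le I_r(|f-f'|),
$$
and likewise for $I$. If a test function $f$ agrees on $(-\infty,k]$, $k\ge0$, with a nonnegative $f_k\in C_c(\mathbb R)$, then
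$$
|I_r(f)-I_r(f_k)|\le\int_0^\infty ze^{\sqrt2z}\,\mathbb P(M_r>\sqrt2r+z+k)\,dz\le(\gamma+o(1))e^{-\sqrt2k},
$$
and $|I(f)-I(f_k)|\le\gamma e^{-\sqrt2k}$. So (1) holds for all test functions.

By dominated convergence, $I(\varepsilon\chi)\to0$ as $\varepsilon\to0$. Monotonicity then gives $I_r(\varepsilon_r\chi)\to0$. Finally, cover $\mathbb S$ by finitely many sets on each of which $|\phi_\theta-\phi_{\theta'}|\le\varepsilon\chi$. On each set $I_r(\phi_\theta)$ oscillates by at most $I_r(\varepsilon\chi)$, which tends to $I(\varepsilon\chi)$. Hence the convergence is uniform and the limit is bounded. ∎

### 2.2 Tilting in a direction

Under $\mathbb P_{s,x}$, the BBM or a single Brownian motion $B$ starts from $x$ at time $s$. Under $\mathbb Q^\theta_{s,x}$, the motion $B$ also has drift $\sqrt2\theta$; we use the same symbol for the expectation. Under this law
$$
Y_\tau=B_\tau-\sqrt2\tau\theta\qquad\text{and}\qquad Z_\tau=-\theta\cdot Y_\tau
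$$
are driftless Brownian motions in $\mathbb R^d$ and $\mathbb R$. The component $B^\perp$ of $B$ orthogonal to $\theta$ is independent of $Z$.

Put
$$
e_\theta(\tau,x)=e^{\sqrt2\theta\cdot x-2\tau},\qquad H(\tau,x)=\int e_\theta(\tau,x)\,\sigma(d\theta).
$$
For a functional $F\ge0$ of paths on $[s,T]$, the many-to-one lemma and Girsanov's theorem give
$$
\mathbb E_{s,x}\sum_{u\in N_T}e_\theta(T,X^u_T)F(X^u)=e_\theta(s,x)\,\mathbb Q^\theta_{s,x}[F(B)]. \tag{3}
$$
Apply this to $F(B)/H(T,B_T)$ and integrate over $\theta$:
$$
\mathbb E_{s,x}\sum_{u\in N_T}F(X^u)=e^{T-s}\,\mathbb E_{s,x}F(B)=\int e_\theta(s,x)\,\mathbb Q^\theta_{s,x}\Big[\frac{F(B)}{H(T,B_T)}\Big]\sigma(d\theta). \tag{4}
$$

The function $H(\tau,x)=e^{-2\tau}\int\cosh(\sqrt2\theta\cdot x)\,\sigma(d\theta)$ is radial and increasing in $|x|$. It is at most $Ce^{\sqrt2|x|-2\tau}$. Since $\theta\cdot x=|x|\big(1-\frac12|\theta-x/|x||^2\big)$, Laplace's method gives
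$$
H(\tau,x)=(1+o(1))\Big(\frac{\pi\sqrt2}{|x|}\Big)^{\alpha}e^{\sqrt2|x|-2\tau}\qquad\text{as }|x|\to\infty, \tag{5}
$$
where the $o(1)$ does not depend on $\tau$.

By (3), $\sum_{u\in N_\tau}H(\tau,X^u_\tau)$ is a nonnegative martingale. The maximal inequality therefore gives, for closed $\Gamma\subset[s,\infty)\times\mathbb R^d$,
$$
\mathbb P_{s,x}(\text{some particle visits }\Gamma)\le H(s,x)\big/\inf_\Gamma H. \tag{6}
$$

## 3. The main estimate

In this section and the next, $t$ is large and
$$
s=t^{1/5},\qquad T=t-s,\qquad L=(\log t)^2 .
$$
All $o(\cdot)$ and $O(\cdot)$ terms refer to $t\to\infty$ and are uniform in positions and directions. Logarithmic shifts will be removed with the elementary inequality
$$
|(z+h)^+-z^+|\le 2L^{-1}z^++2L\,1_{\{|z|\le L^2\}}\qquad(z\in\mathbb R,\ |h|\le2L). \tag{7}
$$

We estimate
$$
v(\tau,x)=\mathbb E_{\tau,x}\big[1-e^{-\langle\mathcal E_t,\phi\rangle}\big],\qquad\tau\le t .
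$$
Let $G$ be the event that $|Y_\tau|^2\le L\tau$ for all $\tau\in[s,T]$. For a pair $(x,\theta)$ write
$$
a=\sqrt2s-\theta\cdot x,\qquad q=\mathbb Q^\theta_{s,x}(G^c),\qquad
\rho=t^{-1}+t^{3/2}q+L\,1_{\{|a|\le L^2\}}+|a|\,1_{\{|a|>s\}} .
$$
Thus $a$ is the lag at time $s$, and $e_\theta(s,x)=e^{-\sqrt2a}$. The quantity $\rho$ collects the errors.

**Proposition 2.** There are $\eta_t\to0$ and $C$ such that, for all large $t$ and all $x\in\mathbb R^d$,
$$
\Big|v(s,x)-\kappa\int I(\phi_\theta)\,a^+e^{-\sqrt2a}\,\sigma(d\theta)\Big|\le\int(\eta_t\,a^++C\rho)\,e^{-\sqrt2a}\,\sigma(d\theta).
$$

*Proof.* We have $e^{\sqrt2m_t-2t}=t^{\alpha-3/2}$. So (5) and monotonicity give $H(t,y)\ge ct^{-3/2}$ whenever $|y|\ge m_t-A$. Hence $1-e^{-\langle\mathcal E_t,\phi\rangle}\le Ct^{3/2}\sum_{u\in N_t}H(t,X^u_t)$. Taking expectations,
$$
v(\tau,y)\le Ct^{3/2}H(\tau,y)\qquad(\tau\le t,\ y\in\mathbb R^d). \tag{8}
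$$
Set $g=v(T,\cdot)/H(T,\cdot)$, so that $g\le Ct^{3/2}$. For $b=\pm L$ define
$$
J_b=\mathbb Q^\theta_{s,x}\Big[g(B_T);\ G,\ \min_{[s,T]}Z\ge b\Big].
$$

**Step 1: two constant barriers.** We show that
$$
(1-o(1))\int J_L\,e^{-\sqrt2a}\,d\sigma\ \le\ v(s,x)\ \le\ \int(J_{-L}+C\rho)\,e^{-\sqrt2a}\,d\sigma. \tag{9}
$$

For the upper bound, let
$$
\Gamma=\{(\tau,y):\ s\le\tau\le T,\ |y|\ge\sqrt2\tau+L\}.
$$
By (5), $\inf_\Gamma H\ge ct^{-\alpha}e^{\sqrt2L}\ge t$. The branching property and (6) give
$$
\begin{aligned}
v(s,x)&=\mathbb E_{s,x}\Big[1-\prod_{u\in N_T}\big(1-v(T,X^u_T)\big)\Big]\\
&\le t^{-1}H(s,x)+\mathbb E_{s,x}\sum_{u\in N_T}v(T,X^u_T)\,1_{\{X^u\text{ avoids }\Gamma\}} .
\end{aligned}
$$
Apply (4) to the last term. A path avoiding $\Gamma$ has $\min_{[s,T]}Z\ge-L$ for every $\theta$, and inserting the event $G$ costs at most $Ct^{3/2}q$. This proves the upper bound.

For the lower bound, recall that $v$ solves the backward F-KPP equation $\partial_\tau v+\frac12\Delta v+(1-v)v=0$ (McKean's representation). By the Feynman–Kac formula and (4),
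$$
\begin{aligned}
v(s,x)&=e^{T-s}\,\mathbb E_{s,x}\Big[e^{-\int_s^Tv(\tau,B_\tau)d\tau}\,v(T,B_T)\Big]\\
&=\int e^{-\sqrt2a}\,\mathbb Q^\theta_{s,x}\Big[e^{-\int_s^Tv(\tau,B_\tau)d\tau}\,g(B_T)\Big]\sigma(d\theta).
\end{aligned}
$$
On $G\cap\{\min_{[s,T]} Z\ge L\}$ we have, for $\tau\in[s,T]$,
$$
|B_\tau|\le\frac{|B_\tau|^2+2\tau^2}{2\sqrt2\,\tau}=\sqrt2\tau-Z_\tau+\frac{|Y_\tau|^2}{2\sqrt2\,\tau}\le\sqrt2\tau-\frac L2 .
$$
On this event, (8) gives $\int_s^Tv(\tau,B_\tau)\,d\tau\le Ct^{5/2}e^{-L/\sqrt2}=o(1)$. This proves (9).

It now suffices to show that, for both $b=L$ and $b=-L$,
$$
J_b=\big(\kappa I(\phi_\theta)+o(1)\big)\,a^++O(\rho). \tag{10}
$$
If $|a|>s$, then $G$ fails at time $s$, so $J_b=0$ and (10) is trivial. Assume from now on that $|a|\le s$.

**Step 2: the last stretch is one-dimensional.** Let $y$ satisfy $|y-\sqrt2T\theta|^2\le Lt$, as $B_T$ does on $G$. Put
$$
\delta=m_t-\sqrt2t-\frac{|y^\perp|^2}{2\sqrt2\,t},\qquad z=\sqrt2T-\theta\cdot y+\delta .
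$$
Then $|\delta|\le L$ and $|z|\le2\sqrt{Lt}$. We claim that, for some $\varepsilon=\varepsilon_t\to0$,
$$
\pi^\alpha t^{-3/2}g(y)=(1+o(1))\,w_s^{\phi_\theta}(z)+O\big(w_s^{\varepsilon\chi}(z)+t^{-3}\big). \tag{11}
$$

Let $p=y+h$ with $|h|\le s^2=t^{2/5}$. Then $|p-\sqrt2t\theta|\le2\sqrt{Lt}$, so $p/|p|=\theta+o(1)$ and
$$
|p|-\theta\cdot p=\frac{|p^\perp|^2}{|p|+\theta\cdot p}=\frac{|y^\perp|^2+O(s^2\sqrt{Lt})}{2\sqrt2\,t+O(\sqrt{Lt})}=\frac{|y^\perp|^2}{2\sqrt2\,t}+o(1).
$$
Equivalently,
$$
|p|-m_t=\theta\cdot h-\sqrt2s-z+o(1). \tag{12}
$$
By uniform continuity of $\phi$, there is $\varepsilon=\varepsilon_t\to0$ such that
$$
\big|\phi(p/|p|,|p|-m_t)-\phi_\theta(\theta\cdot h-\sqrt2s-z)\big|\le\varepsilon\,\chi(\theta\cdot h-\sqrt2s-z).
$$

Start a BBM from $y$ at time $T$, and apply this to the displacements $h$ of its particles at time $t$. Their projections $\theta\cdot h$ form a one-dimensional BBM at time $s$. The probability that some displacement exceeds $s^2$ is at most $2d\,e^{s-s^3/(2d)}$. This is less than $t^{-3}e^{-\sqrt2z}$, because $s^3=t^{3/5}\gg\sqrt{Lt}$. Using the inequality from the proof of Lemma 1(b), we obtain
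$$
\big|e^{\sqrt2z}\,v(T,y)-w_s^{\phi_\theta}(z)\big|\le w_s^{\varepsilon\chi}(z)+t^{-3}.
$$
On the other hand, (5) and (12) with $h=0$ give
$$
H(T,y)=(1+o(1))\,\pi^\alpha t^{-3/2}e^{-\sqrt2z}.
$$
Dividing proves (11).

**Step 3: the reflection principle.** Let $f$ be $\phi_\theta$ or $\varepsilon\chi$. We claim that, uniformly over constants $\delta\in[-L,L]$,
$$
t^{3/2}\,\mathbb Q^\theta_{s,x}\Big[w^f_s(Z_T+\delta);\ \min_{[s,T]}Z\ge b\Big]=\sqrt{2/\pi}\;(a-b)^+\big(I_s(f)+o(1)\big). \tag{13}
$$
Put $t'=T-s\sim t$. Brownian motion started from $a$ and killed below $b$ has, after time $t'$, the density
$$
\frac{e^{-(\zeta-a)^2/2t'}}{\sqrt{2\pi t'}}\Big(1-e^{-2(a-b)^+(\zeta-b)^+/t'}\Big)
=\sqrt{2/\pi}\;\frac{(a-b)^+(\zeta-b)^+}{t^{3/2}}\,\psi(\zeta).
$$
Here $0\le\psi\le2$, and $\psi\to1$ uniformly on $|\zeta|\le2s^2$, since $s^2=o(\sqrt t)$. So we must show that
$$
\int_{\mathbb R}(z-\delta-b)^+\,\psi(z-\delta)\,w^f_s(z)\,dz=I_s(f)+o(1).
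$$
By Lemma 1(b), $I_s(f)$ stays bounded. By (7) and Lemma 1(a), replacing $(z-\delta-b)^+$ by $z^+$ changes the integral by
$$
O\big(L^{-1}I_s(f)+L^3s^{-1/2}\big)=o(1).
$$
The region $z>s^2$ then contributes $O\big(s^{-2}\int z^2w^f_s\big)=O(1/s)$. On $0\le z\le s^2$ we have $\psi(z-\delta)=1+o(1)$. This proves (13).

To finish, insert (11) with $y=B_T$ into the definition of $J_b$. Then $z=Z_T+\delta$, and $\delta$ is a function of $B^\perp_T$, hence independent of $Z$. Truncate $\delta$ to $[-L,L]$, which changes nothing on $G$. Next drop the event $G$, at a cost $O(t^{3/2}q)$ since $w^f_s$ is bounded. Condition on $\delta$ and apply (13) and Lemma 1(b):
$$
J_b=\big(\kappa I(\phi_\theta)+o(1)\big)(a-b)^++O\big(t^{3/2}q+t^{-1}\big).
$$
Inequality (7), applied to $(a-b)^+$, turns this into (10). ∎

## 4. Proof of the theorem

Let
$$
\widehat D_s(\theta)=\sum_{u\in N_s}(Z^u_s)^+e^{-\sqrt2Z^u_s}.
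$$
The following lemma is proved in Section 5.

**Lemma 3.** Almost surely $D_\infty\in L^1(\sigma)$. As $s\to\infty$, both $\widehat D_s$ and $D_s$ converge to $D_\infty$ in $L^1(\sigma)$, in probability.

We sum Proposition 2 over the particles alive at time $s$. The accumulated error is
$$
R_t=\sum_{u\in N_s}\int\rho(X^u_s,\theta)\,e_\theta(s,X^u_s)\,\sigma(d\theta).
$$
By (3) and the Markov property, writing $\mathbb Q=\mathbb Q^\theta_{0,x_0}$,
$$
\mathbb ER_t\le C\sup_\theta\Big(t^{-1}+t^{3/2}\,\mathbb Q(G^c)+L\,\mathbb Q(|Z_s|\le L^2)+\mathbb Q\big[|Z_s|;\,|Z_s|>s\big]\Big).
$$
Under $\mathbb Q$, the variable $Z_s$ is Gaussian with variance $s$ and bounded mean. So the third term is $O(L^3s^{-1/2})$ and the fourth tends to $0$. Also
$$
\mathbb Q(G^c)\le\sum_{1\le n\le t}\mathbb Q\Big(\sup_{\tau\le n+1}|Y_\tau|^2>Ln\Big)\le Cte^{-cL}.
$$
Hence $\mathbb ER_t\to0$. Proposition 2 and Lemma 3 now give
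$$
\sum_{u\in N_s}v(s,X^u_s)\longrightarrow\Lambda(\phi):=\kappa\int I(\phi_\theta)D_\infty(\theta)\,\sigma(d\theta)\quad\text{in probability}.
$$

The terms of this sum are uniformly small. Indeed, separating the cases $a>L$ and $a\le L$ gives $a^+e^{-\sqrt2a}\le Le^{-\sqrt2L}+\rho\,e^{-\sqrt2a}$. So by Proposition 2,
$$
\max_{u\in N_s}v(s,X^u_s)\le C\big(Le^{-\sqrt2L}+R_t\big)\longrightarrow0\quad\text{in probability}.
$$
By the branching property,
$$
\mathbb E\big[e^{-\langle\mathcal E_t,\phi\rangle}\,\big|\,\mathcal F_s\big]=\prod_{u\in N_s}\big(1-v(s,X^u_s)\big)\longrightarrow e^{-\Lambda(\phi)}\quad\text{in probability}. \tag{14}
$$

By the exponential formula for Poisson processes and the definition of $I$, the limit $e^{-\Lambda(\phi)}$ is the Laplace functional of $\mathcal E_\infty$ given the BBM. Since $I(\varepsilon\chi)\to0$ as $\varepsilon\to0$, whatever the choice of $A$, the process $\mathcal E_\infty$ is locally finite on $\mathbb S\times(-\infty,\infty]$.

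Let $\Xi$ be bounded and $\mathcal F_\infty$-measurable. Then $\mathbb E[\Xi\mid\mathcal F_s]\to\Xi$ in $L^1$, so (14) gives
$$
\mathbb E\big[\Xi\,e^{-\langle\mathcal E_t,\phi\rangle}\big]\longrightarrow\mathbb E\big[\Xi\,e^{-\langle\mathcal E_\infty,\phi\rangle}\big]
$$
for every test function $\phi$. Take for $\Xi$ a positive bounded continuous function of $D_\infty\in L^1(\sigma)$, and apply the continuity theorem for Laplace functionals under the law weighted by $\Xi$. This shows that $(\mathcal E_t,D_\infty)\to(\mathcal E_\infty,D_\infty)$ in law. By Lemma 3 we may replace $D_\infty$ by $D_t$ on the left.

Finally, $\mathbb S\times(y,\infty]$ is relatively compact, and almost surely $\mathcal E_\infty$ does not charge its boundary. The largest atom of $\mathcal D$ is at $0$, so (2) follows. ∎

## 5. Proof of Lemma 3

This is an in-probability version of the main result of [13]. The argument does not use Sections 3 and 4. The logarithmic barrier in (i) is as in [13]. Starting a barrier only at a late time, as in (iii), is a device from [4].

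Again write $\mathbb Q=\mathbb Q^\theta_{0,x_0}$. Once $W_s(\theta)<1$, all lags are positive and $\widehat D_s(\theta)=D_s(\theta)$. So Fact A and Fubini's theorem show that almost surely $\widehat D_s(\theta)\to D_\infty(\theta)$ for $\sigma$-almost every $\theta$.

**(i) Negative lags do not matter.** Let $\ell_\tau=K\log(2+\tau)$. Let $\Omega_K$ be the event that $|X^u_\tau|<\sqrt2\tau+\ell_\tau$ for all particles at all times. By (5) and (6), $\mathbb P(\Omega_K)\to1$ as $K\to\infty$.

Fix $K$. On $\Omega_K$, all lags at time $\tau$ exceed $-\ell_\tau$, in every direction. By (3),
$$
\mathbb E\big[\widehat D_s(\theta)-D_s(\theta);\,\Omega_K\big]\le C\ell_s\,\mathbb Q(|Z_s|\le\ell_s)\le C\ell_s^2\,s^{-1/2}.
$$
Hence $\|\widehat D_s-D_s\|_{L^1(\sigma)}\to0$ in probability.

**(ii) The limit is integrable.** For $n\ge1$ let
$$
S_n=\{Z_\tau\ge-\ell_\tau\text{ for all }\tau\le2^n\},\qquad\mu_n=\mathbb Q\big[Z_{2^n}^+;\,S_n\big],\qquad\lambda_n=\ell_{2^{n+1}}=O(n).
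$$
On the time interval $[2^n,2^{n+1}]$, stop the martingale $Z+\lambda_n$ when it hits $0$. Optional stopping gives
$$
\mu_{n+1}\le\mathbb Q\big[Z_{2^n}+\lambda_n;\,S_n\big]\le(1+n^{-2})\mu_n+\lambda_n\,\mathbb Q\big(|Z_{2^n}|\le n^2\lambda_n\big).
$$
The last term is $O(n^42^{-n/2})$, so $\mu_n$ is bounded uniformly in $n$ and $\theta$. By (3), $\mathbb E[\widehat D_{2^n}(\theta);\Omega_K]\le C\mu_n$. Fatou's lemma gives $\mathbb E[\int D_\infty\,d\sigma;\Omega_K]<\infty$ for each $K$. Thus $D_\infty\in L^1(\sigma)$ almost surely. By dominated convergence,
$$
\int(D_\infty-\widehat D_s)^+\,d\sigma\longrightarrow0\quad\text{almost surely}. \tag{15}
$$

**(iii) No mass is lost in the limit.** Fix $\theta$. For $\tau\ge s$ let
$$
V_\tau=\sum_{u\in N_\tau}Z^u_\tau e^{-\sqrt2Z^u_\tau}\,1_{\{\min_{[s,\tau]}Z^u>0\}}\ \le\ \widehat D_\tau(\theta).
$$
Given $\mathcal F_s$, this is a sum of independent contributions, one for each particle of $N_s$ with positive lag. By (3) and optional stopping, a particle at $x$ with lag $a>0$ contributes $ae^{-\sqrt2a}$ on average. Splitting pairs of its descendants according to their branching time (the many-to-two lemma), the second moment of its contribution is
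$$
e^{-\sqrt2a}\Big(k(\tau)+2\int_s^\tau k(r)\,dr\Big),\qquad k(r)=\mathbb Q^\theta_{s,x}\Big[Z_r^2e^{-\sqrt2Z_r};\ \min_{[s,r]}Z>0\Big].
$$
The function $k$ is bounded by an absolute constant. Brownian motion killed at $0$ has Green function $2(a\wedge z)$, so
$$
\int_s^\infty k(r)\,dr\le\int_0^\infty2z^3e^{-\sqrt2z}\,dz<\infty .
$$
Therefore $\mathbb E[V_\tau\mid\mathcal F_s]=\widehat D_s(\theta)$ and $\operatorname{Var}(V_\tau\mid\mathcal F_s)\le CW_s(\theta)$. By Fatou's lemma and the Cauchy–Schwarz inequality,
$$
\mathbb E\big(\widehat D_s(\theta)-D_\infty(\theta)\big)^+\le\liminf_{\tau\to\infty}\mathbb E\big(\widehat D_s(\theta)-V_\tau\big)^+\le C\,\mathbb E\sqrt{W_s(\theta)} .
$$
We have $\mathbb EW_s(\theta)=e^{\sqrt2\theta\cdot x_0}$ and $W_s(\theta)\to0$ almost surely. So the right side is bounded uniformly in $\theta$ and $s$, and it tends to $0$ by uniform integrability. Integrating over $\theta$ gives
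$$
\mathbb E\int(\widehat D_s-D_\infty)^+\,d\sigma\longrightarrow0.
$$
Together with (15) and (i), this proves the lemma. ∎
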